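\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PRM}{\operatorname{PRM}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A short proof of the limit law for the diameter of random points in a smoothly bounded set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schrempp's limit law for the maximum interpoint distance of random points in a $d$-dimensional set whose diameter is attained only between two smooth poles. One geometric inequality confines all relevant points to two small windows. The distribution function can then be written as an explicit series, and the theorem follows by dominated convergence. Fixed and Poisson sample sizes are handled together, without weak convergence of point processes and without de-Poissonization. We also show that the curvature condition of the theorem is necessary for the limit to be non-degenerate.
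\end{abstract}

\section{Introduction}

Fix $d\ge2$, and let $Z_1,Z_2,\ldots$ be independent random points in $\R^d$ with a common Lebesgue density. Their maximum interpoint distance
\[
M_n:=\max_{1\le i,j\le n}|Z_i-Z_j|
\]
converges almost surely to the diameter of the support. The size and the law of its fluctuations depend strongly on the underlying distribution.

For unbounded supports, Gumbel limits were found by Matthews and Rukhin (1993) in the normal case, by Henze and Klein (1996) for Kotz type distributions, and by Jammalamadaka and Janson (2015) for a wide class of spherically symmetric distributions. Henze and Lao (2010) treated power tails, and Demichel et al.\ (2015) treated elliptical distributions.

For bounded supports, what matters is the shape of the support where the diameter is attained. Appel et al.\ (2002) studied planar sets with pointed ends, and Mayer and Molchanov (2007) and Lao (2010) obtained Weibull limits in the ball. The limit law for the ellipse was announced by Jammalamadaka and Janson (2015). Schrempp (2015, 2016) proved it and extended it to ellipsoids with one major axis, and Schrempp (2019) covered sets with a unique diameter and smooth poles. Ellipsoids with several major axes were recently settled in the uniform case by Henze (2026) and Henze and Jammalamadaka (2026), who use the Chen--Stein method.

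This paper concerns the main theorem of Schrempp (2019), which is Theorem~\ref{thm:main} below. The original proof, the only one we know in this generality, rests on seven lemmas. It shows that the rescaled points near the poles converge weakly as point processes on suitably enlarged paraboloids. It carries this convergence through a product, a continuous map between spaces of point measures, and the functional that selects the smallest point. It then reaches $M_n$ by a de-Poissonization theorem of Mayer and Molchanov (2007).

We avoid all of these steps. For fixed $t$, the event that the rescaled deficit of the diameter is at most $t$ depends \emph{only} on the points in two windows, each of probability $O(1/n)$. We therefore compute its probability by summing over the numbers of points in the windows, and pass to the limit in the sum. The sample size enters only through a scalar weight between $0$ and $1$.

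The conditions, the rescaling and the form of the limit are Schrempp's. Lemma~\ref{lem:geo} is a global form of an estimate in Section~4.1 of his paper, and the pointwise limit of the rescaled densities appears in his Section~4.2. We prove both afresh. The series is the classical expansion in Janossy densities (Daley and Vere-Jones 2003, Chapter~5), and comparing a sample in a small window directly with a Poisson process is a standard technique (Reiss 1993). The two papers of 2026 also combine localization with dominated convergence, applied there to a single pair of points. Our contribution is the observation that these elementary tools give the whole theorem.

Section~\ref{sec:fund} fixes the notation, Section~\ref{sec:main} states the conditions and the theorem, and Section~\ref{sec:proof} contains the complete proof. Section~\ref{sec:gen} gives two further consequences of the method.

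\section{Fundamentals}\label{sec:fund}

We write $z=(z_1,\wt z)\in\R\times\R^{d-1}$, and $m_d$ is Lebesgue measure. The index $\sigma$ ranges over $\{\ell,r\}$, for left and right. We put $(N)_j:=N(N-1)\cdots(N-j+1)$ and $\min\emptyset:=\infty$. Empty products equal $1$.

Let $N_n$ be Poisson distributed with mean $n$ and independent of $Z_1,Z_2,\ldots$\,. The points $Z_1,\ldots,Z_{N_n}$ form a Poisson process $\mathbf Z_n$, and $\diam(\mathbf Z_n)=M_{N_n}$, where $M_0:=0$.

A Poisson process with intensity measure $\mu$ is denoted by $\PRM(\mu)$. Apart from its definition, we use one fact (Last and Penrose 2017, Chapter~3). If $0<\mu(B)<\infty$, then the points in $B$ are distributed as a Poisson number, with mean $\mu(B)$, of independent points with law $\mu|_B/\mu(B)$.

\section{Conditions and main result}\label{sec:main}

The four conditions are those of Schrempp (2019).

\begin{condition}\label{c1}
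The set $E\subset\R^d$ is closed and has diameter $2a\in(0,\infty)$. It contains the poles $(-a,\mathbf 0)$ and $(a,\mathbf 0)$, and no other pair of its points has distance $2a$.
\end{condition}

\begin{condition}\label{c2}
For $\sigma\in\{\ell,r\}$ there are $\delta_\sigma\in(0,a]$, an open neighborhood $O_\sigma$ of $\mathbf 0\in\R^{d-1}$ and a $C^2$ function $s^\sigma:O_\sigma\to[0,\infty)$ such that
\begin{align*}
E\cap\{a+z_1<\delta_\ell\}&=\{z:\ \wt z\in O_\ell,\ s^\ell(\wt z)\le a+z_1<\delta_\ell\},\\
E\cap\{a-z_1<\delta_r\}&=\{z:\ \wt z\in O_r,\ s^r(\wt z)\le a-z_1<\delta_r\}.
\end{align*}
\end{condition}

Let $H_\sigma$ be the Hessian of $s^\sigma$ at $\mathbf 0$, and put
\[
q_\sigma(u):=\tfrac12u^\top H_\sigma u,\qquad P(H_\sigma):=\{z\in\R^d:\ q_\sigma(\wt z)\le z_1\}.
\]

\begin{condition}\label{c3}
There is an $\eta\in(0,1)$ such that
\[
|u-v|^2\le 4a\eta\,\big(q_\ell(u)+q_r(v)\big)\qquad\text{for all }u,v\in\R^{d-1}.
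\]
\end{condition}

Schrempp states this condition in matrix form. He writes $H_\sigma=U_\sigma D_\sigma U_\sigma^\top$, with $U_\sigma$ orthogonal and $D_\sigma$ diagonal, and requires
\[
A(\eta):=\begin{pmatrix}2a\eta D_\ell-\mathrm I_{d-1}&U_\ell^\top U_r\\ U_r^\top U_\ell&2a\eta D_r-\mathrm I_{d-1}\end{pmatrix}
\]
to be positive semi-definite. The two versions are equivalent, because the quadratic form of $A(\eta)$ takes the value $4a\eta(q_\ell(u)+q_r(v))-|u-v|^2$ at $(U_\ell^\top u,U_r^\top v)$.

\begin{condition}\label{c4}
The density $f$ of $Z_1$ vanishes outside $E$. Its restriction to $E$ is continuous at the poles, with $p_\ell:=f(-a,\mathbf 0)>0$ and $p_r:=f(a,\mathbf 0)>0$.
\end{condition}

\begin{theorem}[Schrempp 2019]\label{thm:main}
Assume Conditions~\ref{c1} to~\ref{c4}. Let $\{\mathcal X_i,i\ge1\}$ and $\{\mathcal Y_j,j\ge1\}$ be independent Poisson processes with the laws $\PRM(p_\ell\, m_d|_{P(H_\ell)})$ and $\PRM(p_r\, m_d|_{P(H_r)})$. Then
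\[
n^{\frac2{d+1}}\big(2a-\diam(\mathbf Z_n)\big)\ \overset{\mathcal D}{\longrightarrow}\ \min_{i,j\ge1}\Big\{\mathcal X_{i,1}+\mathcal Y_{j,1}-\frac1{4a}\big|\wt{\mathcal X}_i-\wt{\mathcal Y}_j\big|^2\Big\},
\]
and $n^{\frac2{d+1}}(2a-M_n)$ has the same limit in distribution.
\end{theorem}

\begin{example}
An ellipsoid with half-axes $a=a_1>a_2\ge\ldots\ge a_d>0$ satisfies Conditions~\ref{c1} and~\ref{c2}, with $q_\sigma(\wt z)=\frac{a_1}2\sum_{j\ge2}z_j^2/a_j^2$. Since $|u-v|^2\le2|u|^2+2|v|^2$, Condition~\ref{c3} holds with $\eta=a_2^2/a_1^2$. This is the case treated by Schrempp (2016).
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The sample size $N$ stands for either $n$ or $N_n$. We put $\eps=\eps_n:=n^{-1/(d+1)}$ and
\[
G(x,y):=x_1+y_1-\frac{|\wt x-\wt y|^2}{4a},\qquad
\Delta_n:=\frac{2a-M_N}{\eps^2},\qquad
\Delta:=\inf_{i,j\ge1}G(\mathcal X_i,\mathcal Y_j).
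\]
We have to show that the infimum is attained and that $\Delta_n\overset{\mathcal D}{\longrightarrow}\Delta$.

\subsection{Geometric considerations}

Every $z\in E$ is within distance $2a$ of both poles. Hence $|\wt z|^2\le4a^2-(a\mp z_1)^2$, which implies
\begin{equation}\label{eq:ball}
|\wt z|^2\le4a(a+z_1)\qquad\text{and}\qquad|\wt z|^2\le4a(a-z_1).
\end{equation}
The poles belong to $E$, so the non-negative function $s^\sigma$ vanishes at $\mathbf 0$. It thus has a minimum there, and Taylor's theorem gives
\begin{equation}\label{eq:taylor}
s^\sigma(u)=q_\sigma(u)+o(|u|^2)\qquad\text{as }u\to\mathbf 0.
\end{equation}

\begin{lemma}\label{lem:geo}
Under Conditions~\ref{c1} to~\ref{c3} there is a $c\in(0,1-\eta)$ such that
\[
2a-|x-y|\ \ge\ c\,\big((a+x_1)+(a-y_1)\big)\qquad\text{for all }x,y\in E\text{ with }x_1\le y_1.
\]
\end{lemma}

\begin{proof}
Put $h:=(a+x_1)+(a-y_1)\in[0,2a]$. By \eqref{eq:ball}, both summands are non-negative and $|\wt x|^2+|\wt y|^2\le4ah$. For small $h$, Condition~\ref{c2} gives $s^\ell(\wt x)+s^r(\wt y)\le h$. So Condition~\ref{c3} and \eqref{eq:taylor} yield $|\wt x-\wt y|^2\le4a\eta h+o(h)$ as $h\to0$, uniformly in $x$ and $y$. Since $|x-y|\le2a$ and $y_1-x_1=2a-h$, we get
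\[
2a-|x-y|\ \ge\ \frac{4a^2-|x-y|^2}{4a}\ =\ h-\frac{h^2+|\wt x-\wt y|^2}{4a}\ \ge\ (1-\eta)h-o(h).
\]
This proves the inequality, with constant $(1-\eta)/2$, for $h$ below some $h_0>0$. The pairs with $x_1\le y_1$ and $h\ge h_0$ form a compact set, on which $2a-|x-y|$ is positive by Condition~\ref{c1}. As $h\le2a$, a smaller constant covers these pairs as well.
\end{proof}

\subsection{Convergence inside bounded windows}\label{sub:window}

This subsection does not use Condition~\ref{c3}. The affine bijections
\[
S_n^\ell(x):=(-a+\eps^2x_1,\ \eps\wt x),\qquad S_n^r(y):=(a-\eps^2y_1,\ \eps\wt y)
\]
of $\R^d$ multiply volumes by $\eps^{d+1}=1/n$. In these coordinates both the distance and the density converge pointwise. First, for all $x,y\in\R^d$,
\begin{equation}\label{eq:Gn}
G_n(x,y):=\frac{2a-|S_n^\ell(x)-S_n^r(y)|}{\eps^2}
=\frac{2a-\sqrt{4a^2-4a\eps^2G(x,y)+\eps^4(x_1+y_1)^2}}{\eps^2}\ \longrightarrow\ G(x,y).
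\end{equation}
Second, for fixed $x$ and large $n$, Condition~\ref{c2} says that $S_n^\sigma(x)\in E$ if and only if $\eps^{-2}s^\sigma(\eps\wt x)\le x_1$. By \eqref{eq:taylor}, the left-hand side tends to $q_\sigma(\wt x)$. With Condition~\ref{c4} we obtain
\begin{equation}\label{eq:gn}
g_n^\sigma(x):=f\big(S_n^\sigma(x)\big)\ \longrightarrow\ g^\sigma(x):=p_\sigma\ind\{x\in P(H_\sigma)\}
\end{equation}
whenever $x_1\ne q_\sigma(\wt x)$, and hence almost everywhere.

For a bounded Borel set $B\subset\R^d$, define
\begin{align*}
\Delta_n(B)&:=\min\big\{G_n(x,y):\ x,y\in B\text{ and }S_n^\ell(x),S_n^r(y)\in\{Z_1,\ldots,Z_N\}\big\},\\
\Delta(B)&:=\min\big\{G(\mathcal X_i,\mathcal Y_j):\ \mathcal X_i,\mathcal Y_j\in B\big\}.
\end{align*}
Clearly $\Delta_n(B)\ge\Delta_n$ and $\Delta(B)\ge\Delta$.

\begin{lemma}\label{lem:window}
Under Conditions~\ref{c1}, \ref{c2} and~\ref{c4} we have $\P(\Delta_n(B)>t)\to\P(\Delta(B)>t)$ for every $t\in\R$.
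\end{lemma}

\begin{proof}
The windows $S_n^\ell(B)$ and $S_n^r(B)$ shrink to the poles. For large $n$ they are therefore disjoint, and $g_n^\sigma\le C:=1+\max\{p_\ell,p_r\}$ on $B$. The probability that $Z_1$ falls into their union is $\lambda_n/n$, where, by \eqref{eq:gn} and bounded convergence,
\[
\lambda_n:=\int_B(g_n^\ell+g_n^r)\,\mathrm dm_d\ \longrightarrow\ \lambda:=\int_B(g^\ell+g^r)\,\mathrm dm_d.
\]
Given $N$, there are $(N)_{k+m}/(k!\,m!)$ ways to choose $k$ indices for the left window and $m$ other indices for the right one. The remaining points miss both windows with probability $(1-\lambda_n/n)^{N-k-m}$. We substitute $S_n^\ell(x^i)$ and $S_n^r(y^j)$ for the chosen points, which contributes a factor $1/n$ for each of them. This gives
\begin{equation}\label{eq:series}
\P\big(\Delta_n(B)>t\big)=\sum_{k,m\ge0}\frac{w_n(k+m)}{k!\,m!}\int_{B^k\times B^m}\ind\Big\{\min_{i,j}G_n(x^i,y^j)>t\Big\}\prod_{i=1}^kg_n^\ell(x^i)\prod_{j=1}^mg_n^r(y^j)\,\mathrm dx\,\mathrm dy,
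\end{equation}
where the integral is read as $1$ if $k=m=0$, and
\[
w_n(j):=\frac{\E\big[(N)_j\,(1-\lambda_n/n)^{N-j}\big]}{n^j}=
\begin{cases}
n^{-j}(n)_j\,(1-\lambda_n/n)^{n-j}&\text{if }N=n,\\[1mm]
e^{-\lambda_n}&\text{if }N=N_n.
\end{cases}
\]
In both cases $0\le w_n(j)\le1$, and $w_n(j)\to e^{-\lambda}$ for each $j$.

The level set $\{G=t\}$ is Lebesgue null, since $G$ is strictly increasing in $x_1$. By \eqref{eq:Gn} and \eqref{eq:gn}, each integrand in \eqref{eq:series} therefore converges almost everywhere. It is bounded by $C^{k+m}$, and $\sum_{k,m}(C\,m_d(B))^{k+m}/(k!\,m!)<\infty$. By dominated convergence, \eqref{eq:series} tends to
\[
\sum_{k,m\ge0}\frac{e^{-\lambda}}{k!\,m!}\int_{B^k\times B^m}\ind\Big\{\min_{i,j}G(x^i,y^j)>t\Big\}\prod_{i=1}^kg^\ell(x^i)\prod_{j=1}^mg^r(y^j)\,\mathrm dx\,\mathrm dy.
\]
This is $\P(\Delta(B)>t)$, written by conditioning on the numbers of points that the two independent Poisson processes have in $B$.
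\end{proof}

\subsection{Main part of the proof}\label{sub:main}

Fix $t\ge0$, take $c$ from Lemma~\ref{lem:geo}, and consider the bounded set
\[
B:=\big\{z\in\R^d:\ |\wt z|^2/(4a)\le z_1\le t/c\big\}.
\]
A pair $x,y\in\R^d$ lies in $B\times B$ as soon as
\begin{equation}\label{eq:three}
|\wt x|^2\le4ax_1,\qquad|\wt y|^2\le4ay_1,\qquad c(x_1+y_1)\le t.
\end{equation}
We check \eqref{eq:three} for all relevant pairs, first in the sample and then in the limit.

Suppose that two sample points have distance at least $2a-t\eps^2$. Write the one with the smaller first coordinate as $S_n^\ell(x)$ and the other as $S_n^r(y)$, so that $G_n(x,y)\le t$. The first two inequalities in \eqref{eq:three} follow from \eqref{eq:ball}, and the third from Lemma~\ref{lem:geo}. Hence, for $n$ so large that $t\eps^2<2a$,
\[
\{\Delta_n\le t\}=\{\Delta_n(B)\le t\}\qquad\text{almost surely.}
\]

Now let $x\in P(H_\ell)$ and $y\in P(H_r)$. Condition~\ref{c3}, with $v=\mathbf 0$ and with $u=\mathbf 0$, gives the first two inequalities in \eqref{eq:three}. It also gives
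\[
G(x,y)\ \ge\ x_1+y_1-\eta\big(q_\ell(\wt x)+q_r(\wt y)\big)\ \ge\ (1-\eta)(x_1+y_1)\ \ge\ c(x_1+y_1)\ \ge\ 0.
\]
So $G(x,y)\le t$ again forces $x,y\in B$. Both Poisson processes are almost surely non-empty and have finitely many points in every bounded set. As $t$ is arbitrary, the infimum $\Delta$ is finite and attained, and
\[
\{\Delta\le t\}=\{\Delta(B)\le t\}\qquad\text{almost surely.}
\]

Lemma~\ref{lem:window} now yields $\P(\Delta_n\le t)\to\P(\Delta\le t)$ for every $t\ge0$. For $t<0$ both sides vanish. Since $N$ was either $N_n$ or $n$, both assertions of Theorem~\ref{thm:main} are proved. \qed

\section{Generalizations}\label{sec:gen}

\subsection{Joint convergence of the $k$ largest distances}

Assume Conditions~\ref{c1} to~\ref{c4}, and fix $t_1,\ldots,t_k\ge0$. Consider the event that, for each $m\le k$, at least $m$ pairs of sample points have distance at least $2a-t_m\eps^2$. By Section~\ref{sub:main} with $t=\max_mt_m$, each such pair has one point in each window. For large $n$, the probability of the event is thus given by \eqref{eq:series} with a different indicator. This indicator converges wherever no $G(x^i,y^j)$ equals one of the $t_m$, so the proof goes through unchanged.

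Consequently, the rescaled deficits of the $k$ largest distances converge jointly to the $k$ smallest values among the $G(\mathcal X_i,\mathcal Y_j)$. Schrempp (2019, Section~5.2) states this for $N=N_n$. The argument covers $N=n$ as well.

\subsection{Sets with critical curvature}

Condition~\ref{c3} does not follow from Conditions~\ref{c1} and~\ref{c2}. For example, the set $\{z:|z|^2+|\wt z|^4\le1\}$ satisfies these two conditions with $a=1$ and $H_\ell=H_r=\mathrm I_{d-1}$, but Condition~\ref{c3} fails for $v=-u\ne\mathbf 0$. Schrempp (2019, Section~3) points out this borderline case and excludes it. Lemma~\ref{lem:window} shows what happens there on the scale of Theorem~\ref{thm:main}.

\begin{theorem}
Under Conditions~\ref{c1}, \ref{c2} and~\ref{c4} alone, $\Delta_n\overset{\mathcal D}{\longrightarrow}\Delta$ for both $N=n$ and $N=N_n$. The limit is non-degenerate if Condition~\ref{c3} holds, and it is almost surely $0$ otherwise.
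\end{theorem}

\begin{proof}
Under Condition~\ref{c3}, the convergence is Theorem~\ref{thm:main}. The limit is finite, and Section~\ref{sub:main} shows that $\P(\Delta>t)\ge e^{-\lambda}>0$ for each $t\ge0$, where $\lambda$ belongs to the set $B$ chosen there. Hence $\Delta$ is not constant.

Now suppose that Condition~\ref{c3} fails. With $Q(u,v):=q_\ell(u)+q_r(v)-|u-v|^2/(4a)$ we have
\[
G(x,y)=\big(x_1-q_\ell(\wt x)\big)+\big(y_1-q_r(\wt y)\big)+Q(\wt x,\wt y).
\]
If both brackets are positive, then $S_n^\ell(x),S_n^r(y)\in E$ for large $n$, so $G(x,y)\ge0$ by \eqref{eq:Gn}. Letting the brackets tend to $0$ shows that $Q\ge0$, and thus $\Delta\ge0$. If $Q$ were positive definite, then $Q(u,v)\ge(1-\eta)(q_\ell(u)+q_r(v))$ would hold for $\eta$ close to $1$, which is Condition~\ref{c3}. So the kernel of $Q$ contains some $(u,v)\ne\mathbf 0$. The kernel equations are $2aH_\ell u=u-v$ and $2aH_rv=v-u$, and they show that neither $u$ nor $v$ is zero.

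For $0<\rho<\frac12\min\{|u|,|v|\}$ and $k\ge1$, put
\begin{align*}
A_k^\ell&:=\{x:\ |\wt x-ku|<\rho,\ 0\le x_1-q_\ell(\wt x)\le\rho\},\\
A_k^r&:=\{y:\ |\wt y-kv|<\rho,\ 0\le y_1-q_r(\wt y)\le\rho\}.
\end{align*}
For each $\sigma$, the sets $A_1^\sigma,A_2^\sigma,\ldots$ are disjoint subsets of $P(H_\sigma)$ of equal positive volume. The events that $A_k^\ell$ contains some $\mathcal X_i$ and $A_k^r$ contains some $\mathcal Y_j$ are therefore independent and have equal positive probability. Almost surely one of them occurs. On $A_k^\ell\times A_k^r$ we have
\[
G(x,y)\le2\rho+Q(\wt x-ku,\wt y-kv)=O(\rho),
\]
uniformly in $k$. Letting $\rho\to0$ gives $\Delta=0$ almost surely.

Finally, let $t>0$. For every ball $B$, Lemma~\ref{lem:window} and $\Delta_n\le\Delta_n(B)$ give
\[
\limsup_{n\to\infty}\P(\Delta_n>t)\le\P(\Delta(B)>t).
\]
The right-hand side tends to $0$ as $B\uparrow\R^d$. Since $\Delta_n\ge0$, it follows that $\Delta_n\to0$ in probability.
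\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Appel, M.J.B., Najim, C.A., Russo, R.P. (2002). Limit laws for the diameter of a random point set. \emph{Adv. Appl. Probab.} 34, 1--10.

Daley, D.J., Vere-Jones, D. (2003). \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd edn. Springer.

Demichel, Y., Fermin, A.K., Soulier, P. (2015). The diameter of an elliptical cloud. \emph{Electron. J. Probab.} 20. arXiv:1407.6312.

Henze, N. (2026). A 4/7-limit law for the largest interpoint distance in a rotational ellipsoid. arXiv:2605.24627.

Henze, N., Jammalamadaka, S.R. (2026). The limit law of the largest interpoint distance in a $d$-dimensional ellipsoid. arXiv:2606.29036.

Henze, N., Klein, T. (1996). The limit distribution of the largest interpoint distance from a symmetric Kotz sample. \emph{J. Multivariate Anal.} 57, 228--239.

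Henze, N., Lao, W. (2010). The limit distribution of the largest interpoint distance for power-tailed spherically decomposable distributions and their affine images. Preprint, Karlsruhe Institute of Technology.

Jammalamadaka, S.R., Janson, S. (2015). Asymptotic distribution of the maximum interpoint distance in a sample of random vectors with a spherically symmetric distribution. \emph{Ann. Appl. Probab.} 25, 3571--3591.

Lao, W. (2010). \emph{Some weak limit laws for the diameter of random point sets in bounded regions}. Dissertation, Karlsruhe Institute of Technology.

Last, G., Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Matthews, P.C., Rukhin, A.L. (1993). Asymptotic distribution of the normal sample range. \emph{Ann. Appl. Probab.} 3, 454--466.

Mayer, M., Molchanov, I. (2007). Limit theorems for the diameter of a random sample in the unit ball. \emph{Extremes} 10, 129--150.

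Reiss, R.-D. (1993). \emph{A Course on Point Processes}. Springer.

Schrempp, M. (2015). The limit distribution of the largest interpoint distance for distributions supported by an ellipse and generalizations. arXiv:1505.01597.

Schrempp, M. (2016). The limit distribution of the largest interpoint distance for distributions supported by a $d$-dimensional ellipsoid and generalizations. \emph{Adv. Appl. Probab.} 48, 1256--1270.

Schrempp, M. (2019). Limit laws for the diameter of a set of random points from a distribution supported by a smoothly bounded set. \emph{Extremes} 22. Section numbers refer to arXiv:1709.03706.

\endgroup
\end{document}
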